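\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Fu}{Fu}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathscr E}
\newcommand{\cI}{\mathscr I}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{propABC}[thmABC]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Convex Fujita numbers of minimal surfaces]
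{Convex Fujita numbers of minimal surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small\textbf{Abstract} --- We give a short proof of the theorem of
Chen, K\"uronya, Mustopa and Stix on the convex Fujita numbers of minimal
surfaces. We also construct surfaces for the three cases that they left open.
\end{quotation}

\setcounter{tocdepth}{1}
{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{Motivation}

Fujita's freeness problem asks which multiple of an ample divisor must be added
to the canonical divisor in order to remove all base points. Chen, K\"uronya,
Mustopa and Stix \cite{CKMSa} allow different ample summands and turn the answer
into an invariant. The \textbf{convex Fujita number} $\Fu(X)$ of a smooth
projective variety $X$ is the least integer $m\geq 0$ for which
\[
K_X+L_1+\dots+L_s
\]
has no base points whenever $s\geq m$ and $L_1,\dots,L_s$ are ample.

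On a surface, Reider's theorem gives $\Fu(X)\leq 3$. The main theorem of
\cite{CKMSb} describes how the four possible values are distributed over the
Kodaira--Enriques classification. Its proof draws on a separate body of theory
for almost every class. The purpose of this note is to show that the intersection
form and a few classical constructions are enough.

\subsection{The values on minimal surfaces}

Here is the theorem. We include in the statement that every alternative occurs,
which is also proved in \cite{CKMSb}.

\begin{thmABC}[{\cite[Theorem A]{CKMSb}}]\label{thm:A}
For (relatively) minimal surfaces of Kodaira dimension $\kappa\leq 0$, the values
taken by the convex Fujita number are exactly the following.
\begin{center}\upshape
\begin{tabular}{ccccccc}
\toprule
\multicolumn{3}{c}{$\kappa<0$} & \multicolumn{4}{c}{$\kappa=0$}\\
\cmidrule(r){1-3}\cmidrule(l){4-7}
$\bP^2$ & Hirzebruch & ruled & abelian & bielliptic & K3 & Enriques\\
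$3$ & $2$ & $2,\,3$ & $0,\,2$ & $2$ & $0,\,2$ & $1,\,2$\\
\bottomrule
\end{tabular}
\end{center}
The values $2$ and $3$ occur on minimal surfaces with $\kappa=1$, and the values
$0$, $2$ and $3$ occur on minimal surfaces of general type.
\end{thmABC}

The proof is given in \S\S\ref{sec:prelim}--\ref{sec:k2}. Apart from textbook
material, it quotes only Reider's theorem and the Noether--Lefschetz theorem, both
of which the original proof uses too. The main savings come from the next three
statements.

\begin{propABC}[see Proposition~\ref{prop:bielliptic}]
Every bielliptic surface has an ample divisor of square $2$, and therefore has
convex Fujita number $2$.
\end{propABC}

The argument in \cite[\S5.2]{CKMSb} runs through the seven types of bielliptic
surfaces, and for one type it needs descent spectral sequences and an orbifold
Picard group. We only use that the lattice of divisors is a hyperbolic plane. This
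fact is well known from the work of Serrano \cite{Ser}.

\begin{propABC}[see Proposition~\ref{prop:chain}]
An Enriques surface that contains a chain of four smooth rational curves has convex
Fujita number $1$.
\end{propABC}

In \cite[\S5.4]{CKMSb}, Enriques surfaces with $\Fu=1$ are found in the computer
generated tables of Brandhorst and Shimada \cite{BS}. We apply the pigeonhole
principle to five divisor classes modulo $2$. The last step of our argument is a
known property of Nikulin's root invariant, see \cite{Dol}: a class of square $-2$
that is congruent modulo $2$ to a smooth rational curve is effective up to sign.
For the existence of ample classes of other numerical types on Enriques surfaces,
see \cite{MRS}.

\begin{propABC}[see Proposition~\ref{prop:33}]
There is a free $\mu_3$-quotient of a surface of bidegree $(3,3)$ in
$\bP^1\times\bP^2$ that is minimal with $\kappa=1$ and has convex Fujita number $3$.
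\end{propABC}

The example in \cite[\S6.2]{CKMSb} is an isotrivial fibration whose analysis takes
five lemmas and a count of invariant sections. Ours is a variant of the Godeaux
construction, so that one argument now serves both $\kappa=1$ and $\kappa=2$.

There are two smaller savings. We treat ruled surfaces by looking for ample classes
of square $1$, which avoids Harder--Narasimhan filtrations and the results of
Miyaoka and Butler. For K3 and Enriques surfaces we prove the required base point
criterion, which is due to Saint-Donat \cite{SD} and Cossec \cite{Cos}, by one
short argument. It uses the rank two bundle of Reider's method \cite[\S3]{Laz} and
the classical link between base points and failure of $2$-connectedness, for which
see \cite{CFHR}.

Several steps of the original proof are already simple, and we keep them, with
proofs. The statements of \S\ref{sec:prelim} are all essentially contained in
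\cite{CKMSa,CKMSb}. So are the criteria in Propositions~\ref{prop:ruled}
and~\ref{prop:abelian}, the examples of \S\ref{sec:k2}, and the ideas of obtaining
the abelian example from an isogeny and the K3 example from an elliptic fibration
with integral fibres. The results of \cite{CKMSb} on non-minimal surfaces and on
bundles of higher rank (continued in \cite{CKMSc}) are not part of
Theorem~\ref{thm:A}, and we do not reprove them.

\subsection{The remaining values}

The pairs $(\kappa,\Fu)=(1,0)$, $(1,1)$ and $(2,1)$ are left undecided in
\cite[Remark~1.1]{CKMSb}. We realize them in \S\ref{sec:rest}, which is not needed
for Theorem~\ref{thm:A}. Together with that theorem, this gives the following.

\begin{thmABC}[see Propositions~\ref{prop:k1rest} and~\ref{prop:k2rest}]
For $\kappa\in\{1,2\}$ and $0\leq n\leq 3$ there is a minimal surface of Kodaira
dimension $\kappa$ with convex Fujita number $n$.
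\end{thmABC}

\section{Conventions and preliminaries}\label{sec:prelim}

\subsection{Conventions}

Surfaces are smooth, connected and projective over $\bC$, and curves on them are
integral. A divisor is \textbf{free} if its line bundle is globally generated. We
write $K=K_X$, and $\Num(X)$ is the lattice of divisors modulo numerical
equivalence $\equiv$. Since $D^2+K\cdot D$ is always even, this lattice is even
whenever $K$ is divisible by $2$ in it. For the invariants of the classes of
surfaces we refer to \cite[Chapter~VI]{BHPV}.

If a finite group $G$ acts freely on a surface $Y$ with quotient
$\pi\colon Y\to X$, then $K_Y=\pi^*K_X$ and $\kappa(X)=\kappa(Y)$. Invariant
divisors descend to $X$. Descent preserves ampleness and nefness, and divides
intersection numbers by $|G|$.

\subsection{Upper bounds}

\begin{thm}[{Reider \cite[Theorem 1(i)]{Rei}}]\label{thm:reider}
Let $L$ be an ample divisor on a surface with $L^2\geq5$. If $K+L$ is not free,
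then there is a curve $A$ with $A^2=0$ and $L\cdot A=1$.
\end{thm}

\begin{cor}\label{cor:upper}
Let $X$ be a surface.
\begin{enumerate}
\item We have $\Fu(X)\leq3$, and equality requires an ample divisor of square $1$.
In particular, $\Fu(X)\leq2$ if $\Num(X)$ is even.
\item Suppose that every ample $L$ satisfies $L^2\geq5$, and $L\cdot A\neq1$ for
all curves $A$ with $A^2=0$. Then $\Fu(X)=0$ if $K$ is free, and $\Fu(X)=1$
otherwise.
\end{enumerate}
\end{cor}

\begin{proof}
Let $L=L_1+\dots+L_s$ be a sum of $s\geq2$ ample divisors such that $K+L$ is not
free. No curve has degree $1$ with respect to $L$, so Theorem~\ref{thm:reider}
gives $s^2\leq L^2\leq4$. Hence $s=2$ and $L_1^2=1$, which proves (1). Part (2) is
immediate from Theorem~\ref{thm:reider}.
\end{proof}

\begin{lem}\label{lem:NL}
A very general surface $X\subset\bP^3$ of degree $d\geq4$ has $\Fu(X)=0$.
\end{lem}

\begin{proof}
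The Noether--Lefschetz theorem \cite{GH} says that $\Pic(X)$ is generated by
$\cO_X(1)$. Thus all ample divisors are free, and so is $K=\cO_X(d-4)$.
\end{proof}

\subsection{Lower bounds}

\begin{lem}\label{lem:base}
Let $X$ be a surface.
\begin{enumerate}
\item A divisor $M$ with $M^2>0$ and $h^0(M)\leq2$ is not free.
\item If $C$ and $D$ are distinct curves with $C\cdot D=1$, then $K+C+D$ is not
free.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A free divisor with $h^0\leq2$ is pulled back from $\bP^1$ or from a point, so
its square is $0$.

(2) The curves meet in a smooth point $P$ of $C$, and $K+C+D$ restricts to
$\omega_C(P)$ on $C$. Duality and Riemann--Roch give
$h^0(\omega_C(P))=h^1(\cO_C(-P))=p_a(C)=h^0(\omega_C)$. So $P$ is a base point.
\end{proof}

\begin{cor}\label{cor:product}
A product of two smooth projective curves has convex Fujita number $2$.
\end{cor}

\begin{proof}
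Let $F$ and $F'$ be fibres of the two projections. Then $F+F'$ is ample, and
$K+F+F'$ is not free by Lemma~\ref{lem:base}(2). The class of $K$ is a combination
of $F$ and $F'$ with even coefficients, so Corollary~\ref{cor:upper}(1) gives the
upper bound.
\end{proof}

\begin{cor}\label{cor:quotient}
Let a finite group $G$ act freely on a surface $Y$. If there are distinct
$G$-invariant ample effective divisors $D_1$, $D_2$ with $D_1\cdot D_2=|G|$, then
$\Fu(Y/G)=3$.
\end{cor}

\begin{proof}
The $D_i$ descend to distinct ample effective divisors $C_i$ with
$C_1\cdot C_2=1$. Each has degree $1$ with respect to an ample divisor, hence is
integral. Now apply Lemma~\ref{lem:base}(2) and Corollary~\ref{cor:upper}(1).
\end{proof}

\section{Rational and ruled surfaces}

Corollary~\ref{cor:quotient}, applied to two lines and the trivial group, gives
$\Fu(\bP^2)=3$.

Let $p\colon X=\bP(\cE)\to C$ be a ruled surface over a curve of genus $g$, and let
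$e$ be its invariant in the sense of \cite[\S V.2]{Har}. The lattice $\Num(X)$ has
a basis consisting of a fibre $F$ and a section $S$ with $S^2=-e$, and
$K\equiv-2S+(2g-2-e)F$. If $e<0$, then $S+bF$ is ample as soon as $2b>e$, by
\cite[V.2.21]{Har}.

\begin{prop}\label{prop:ruled}
We have $\Fu(X)=3$ if $e$ is odd and negative, and $\Fu(X)=2$ otherwise.
\end{prop}

\begin{proof}
For large $b$ the divisor $S+bF$ is ample, and its adjoint has degree $-1$ on $F$.
So $\Fu(X)$ is $2$ or $3$. If it is $3$, then there is an ample $L\equiv aS+bF$
with $1=L^2=a(2b-ae)$. Since $a=L\cdot F>0$, we get $a=1$ and $e=2b-1$. Moreover
$0<L\cdot S=(1-e)/2$. Thus $e$ is odd and negative.

Conversely, for such $e$ the divisor $L=S+\frac{e+1}{2}F$ is ample, and
$K+2L\equiv(2g-1)F$. Pick $P\in C$ and put $L'=p^*(K_C+P)-K-L$. Then $L'\equiv L$
is ample. The divisor $K+L+L'=p^*(K_C+P)$ is not free, because $P$ is a base point
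of $K_C+P$.
\end{proof}

The condition on $e$ means that $\cE$ is stable of odd degree. Hirzebruch surfaces
have $e\geq0$, while $e=-1$ occurs over an elliptic curve \cite[V.2.15]{Har}. This
proves Theorem~\ref{thm:A} for $\kappa<0$.

\section{Kodaira dimension \texorpdfstring{$0$}{0}}

Let $X$ be minimal with $\kappa=0$. Then $K\equiv0$, so $\Num(X)$ is even and
$\Fu(X)\leq2$. Adding $K$ permutes the ample line bundles, and $K$ is free only
when it is trivial. Therefore
\begin{equation}\label{eq:k0}
\Fu(X)=\begin{cases}
2&\text{if some ample divisor is not free,}\\
0&\text{if all ample divisors are free and $X$ is abelian or K3,}\\
1&\text{if all ample divisors are free and $X$ is bielliptic or Enriques.}
\end{cases}
\end{equation}
It remains to exclude the value $1$ for bielliptic surfaces and to realize all other
values. We will use that $h^0(L)=\chi(\cO_X)+L^2/2$ for ample $L$, by Kodaira
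vanishing. Here $\chi(\cO_X)$ is $0$ for abelian and bielliptic surfaces, $1$ for
Enriques surfaces and $2$ for K3 surfaces.

\subsection{Abelian and bielliptic surfaces}

These surfaces have an \'etale cover by an abelian surface, where effective divisors
can be moved by translations. So every curve has non-negative square, and the Hodge
index theorem and the Nakai--Moishezon criterion give
\begin{equation}\label{eq:ample}
L^2>0\quad\Longrightarrow\quad\text{$L$ or $-L$ is ample.}
\end{equation}

\begin{prop}\label{prop:bielliptic}
A bielliptic surface $X$ has an ample divisor of square $2$, and $\Fu(X)=2$.
\end{prop}

\begin{proof}
As $p_g=0$ and $b_2=2$, the lattice $\Num(X)$ equals $H^2(X,\bZ)/\mathrm{tors}$ and
has signature $(1,1)$. It is even, and it is unimodular by Poincar\'e duality. So
it has a basis $f_1,f_2$ with $f_i^2=0$ and $f_1\cdot f_2=1$. By \eqref{eq:ample}
there is an ample $L\equiv\pm(f_1+f_2)$. It has $h^0(L)=1$ and hence is not free.
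\end{proof}

For the abelian example we need the following observation. It will be used again in
\S\ref{sec:rest}.

\begin{lem}\label{lem:nine}
Let $C_1$, $C_2$ be smooth projective curves with $\Hom(\Jac C_1,\Jac C_2)=0$, and
let $g_i$ be an automorphism of $C_i$ of order $3$ without fixed points. Then the
intersection number of any two classes in $\Pic(C_1\times C_2)$ fixed by
$(g_1,g_2)$ is divisible by $9$.
\end{lem}

\begin{proof}
By the assumption on the Jacobians, each line bundle on the product has the form
$M_1\boxtimes M_2$. If its class is fixed, there are isomorphisms
$g_i^*M_i\simeq M_i$. After rescaling, they define actions of $\bZ/3$. So $M_i$
descends along the \'etale triple cover $C_i\to C_i/\langle g_i\rangle$, and $3$
divides both $\deg M_1$ and $\deg M_2$.
\end{proof}

\begin{prop}\label{prop:abelian}
An abelian surface $X$ has $\Fu(X)=2$ if it carries an ample $L$ with $L^2\leq4$,
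and $\Fu(X)=0$ otherwise. Both cases occur.
\end{prop}

\begin{proof}
An ample $L$ with $L^2\leq4$ is not free by Lemma~\ref{lem:base}(1). Conversely,
let $L$ be ample and not free, with $L^2=2k\geq6$. With $A$ as in
Theorem~\ref{thm:reider}, the class $L-(k-1)A$ has square $2$, and it is ample up
to sign by \eqref{eq:ample}.

A product of elliptic curves has $\Fu=2$. If the factors are not isogenous, divide
the product by a point whose two coordinates have order $3$. By
Lemma~\ref{lem:nine}, all squares on the quotient are divisible by $3$. They are
also even, so the quotient has $\Fu=0$.
\end{proof}

\subsection{A criterion for K3 and Enriques surfaces}

On these surfaces the conclusion of Theorem~\ref{thm:reider} holds without the
assumption $L^2\geq5$.

\begin{prop}\label{prop:criterion}
A K3 or Enriques surface $X$ has $\Fu(X)=2$ if and only if there are an ample
divisor $L$ and a curve $A$ with $A^2=0$ and $L\cdot A=1$.
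\end{prop}

\begin{proof}
Such a curve $A$ has arithmetic genus $1$, so it has no map of degree $1$ to
$\bP^1$. Hence $L$ is not free, and $\Fu(X)=2$ by \eqref{eq:k0}.

Conversely, let $L$ be ample and let $x$ be a base point of $K+L$. Then
$H^1(\cI_x(K+L))\neq0$, and Serre duality gives a non-split extension
\[
0\longrightarrow\cO_X\xrightarrow{\ s\ }\cE\longrightarrow\cI_x(L)\longrightarrow0 .
\]
Since $H^1(\cO_X(-L))=0$, it does not split at $x$, where it is therefore the Koszul
resolution. So $\cE$ is a vector bundle with $\det\cE=\cO_X(L)$ and $c_2(\cE)=1$,
and $s$ vanishes only at $x$. As $h^0(L)\geq2$, some $D\in|L|$ contains $x$. As
$H^1(\cO_X)=0$, its equation lifts to a section $t$ of $\cE$, and then
$D=\{s\wedge t=0\}$.

We claim that a nonzero section $\lambda s+\mu t$ vanishes along a curve. If not,
each of them vanishes in a single reduced point, because $c_2(\cE)=1$. So the scheme
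$\Gamma=\{\lambda s+\mu t=0\}\subset X\times\bP^1$ maps isomorphically to $\bP^1$.
It also maps onto the support of $D$, so it contains no line $\{y\}\times\bP^1$.
This means that $s$ and $t$ have no common zero. Locally on $X$, and up to
exchanging the two sections, we may thus write $s=(1,0)$ and $t=(a,d)$. Then
$\Gamma=\{\lambda+\mu a=\mu d=0\}$ maps isomorphically to $D=\{d=0\}$. Hence
$D\simeq\bP^1$, contradicting $p_a(D)=1+L^2/2$.

Let $A\neq0$ be the divisorial part of the zero scheme of such a section. It gives a
section of $\cE(-A)$ with finitely many zeros, so
\[
0\leq c_2(\cE(-A))=1-A\cdot(L-A).
\]
We have $\mu\neq0$, so the image of this section in $\cI_x(L-A)$ is nonzero. It
defines a divisor $B\in|L-A|$ through $x$. Thus $A$ and $B$ are effective and
nonzero, and $A\cdot B\leq1$. It follows that $A^2=L\cdot A-A\cdot B\geq0$, and
likewise $B^2\geq0$. The Hodge index theorem now gives $A\cdot B\geq0$ and
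$A^2B^2\leq(A\cdot B)^2\leq1$. Both squares are even, so one of them vanishes, say
$A^2=0$. Then $0<L\cdot A=A\cdot B\leq1$. Hence $L\cdot A=1$, and in particular $A$
is integral.
\end{proof}

\subsection{K3 surfaces}

\begin{prop}
There are K3 surfaces with $\Fu=0$ and K3 surfaces with $\Fu=2$.
\end{prop}

\begin{proof}
A very general quartic has $\Fu=0$ by Lemma~\ref{lem:NL}. Next let $f$ and $g$ be
general ternary cubic forms. They define smooth curves that meet transversally. All
members of their pencil are integral, since the reducible forms have dimension $7$
in the $\bP^9$ of cubics. The surface
\[
X=\{u^2f+v^2g=0\}\subset\bP^1\times\bP^2
\]
is smooth by the Jacobian criterion. It has bidegree $(2,3)$, so it is a K3 surface.
All fibres $F$ of $X\to\bP^1$ are integral, and a common zero of $f$ and $g$ gives a
section $S$, with $S^2=-2$. The divisor $L=S+3F$ has $L^2=4$ and
$L\cdot S=L\cdot F=1$. All other curves meet $F$ positively, so $L$ is ample. Apply
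Proposition~\ref{prop:criterion} with $A=F$.
\end{proof}

\subsection{Enriques surfaces}

For an Enriques surface, $\Num(X)$ is even and unimodular of signature $(1,9)$. We
recall a standard property of the lattice $E_8$, the only even unimodular positive
definite lattice of rank $8$. It has $240$ roots, that is, vectors of square $2$,
and $2160$ vectors of square $4$, see \cite[Chapter~4, \S8.1]{CS}.

\begin{lem}\label{lem:E8}
Every $v\in E_8$ whose square is not divisible by $4$ is congruent to a root modulo
$2E_8$.
\end{lem}

\begin{proof}
If $w\neq\pm w'$ are congruent modulo $2E_8$, then $(w\pm w')^2\geq8$. Hence
$w^2+w'^2\geq8$, and equality forces $w\cdot w'=0$. So the roots occupy $120$
classes, and the vectors of square $4$ occupy at least $2160/16=135$ nonzero
classes. The square modulo $4$ is constant on each class, and $1+120+135=2^8$.
\end{proof}

\begin{prop}\label{prop:chain}
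Let $X$ be an Enriques surface containing smooth rational curves $R_1,\dots,R_4$
with $R_i\cdot R_{i+1}=1$ and $R_i\cdot R_j=0$ for $|i-j|\geq2$. Then $\Fu(X)=1$.
\end{prop}

\begin{proof}
Otherwise there are $L$ and $A$ as in Proposition~\ref{prop:criterion}. They span a
unimodular lattice $U$ of signature $(1,1)$, so $\Num(X)=U\oplus E_8(-1)$. The group
$U/2U$ has four elements. Therefore two of the five classes
\[
0,\quad R_1,\quad R_1+R_2,\quad R_1+R_2+R_3,\quad R_1+R_2+R_3+R_4
\]
have the same image in it. Their difference is a connected chain $R=R_i+\dots+R_j$.
It has square $-2$, and its component in $U$ is divisible by $2$. Applying
Lemma~\ref{lem:E8} to the other component, we find a divisor $M$ such that $R+2M$
lies in $E_8(-1)$ and has square $-2$. Consequently
\[
R\cdot M+M^2=0\qquad\text{and}\qquad L\cdot(R+2M)=0 .
\]

Let $\pi\colon Y\to X$ be the K3 cover. The chain $R$ is simply connected, so its
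preimage consists of two disjoint copies of $R$. Let $R'$ be one of them, and put
$N=R'+\pi^*M$. Then
\[
N^2=-2+2R\cdot M+2M^2=-2,\qquad \pi^*L\cdot N=L\cdot(R+2M)=0 .
\]
By Riemann--Roch, one of the nonzero classes $\pm N$ is effective. This contradicts
the ampleness of $\pi^*L$.
\end{proof}

\begin{prop}
There are Enriques surfaces with $\Fu=1$ and Enriques surfaces with $\Fu=2$.
\end{prop}

\begin{proof}
We use Horikawa's model \cite[\S V.23]{BHPV}. Let $b(x,y)$ be a polynomial invariant
under $(x,y)\mapsto(-x,-y)$. Assume that it defines a divisor $B$ of bidegree
$(4,4)$ on $\bP^1\times\bP^1$ that has at worst nodes and misses the four fixed
points. The minimal resolution $Y$ of the double cover $z^2=b(x,y)$ is a K3 surface.
The involution $\sigma(x,y,z)=(-x,-y,-z)$ acts freely on it, and $X=Y/\sigma$ is an
Enriques surface.

For general $b$ the divisor $B$ is smooth by Bertini's theorem, so $Y$ is finite over
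$\bP^1\times\bP^1$. The preimage of $\{x=0\}+\{y=0\}$ is then an invariant ample
divisor of square $4$. It descends to an ample $L$ with $L^2=2$ and $h^0(L)=2$. So
$\Fu(X)=2$ by Lemma~\ref{lem:base}(1) and \eqref{eq:k0}.

Now take $b=(x^2-1)(x^2-4)(y^2-1)(y^2-4)$, which gives Lieberman's quotient of a
Kummer surface. Here $Y$ is the double cover of the blow-up of the sixteen nodes of
$B$, branched along the disjoint strict transforms of the eight lines. The smooth
rational curves on $Y$ that correspond to
\[
\text{the line } x=1,\quad\text{the node } (1,1),\quad
\text{the line } y=1,\quad\text{the node } (2,1)
\]
form a chain disjoint from its image under $\sigma$. This chain embeds in $X$, and
$\Fu(X)=1$ by Proposition~\ref{prop:chain}.
\end{proof}

\section{Elliptic surfaces of Kodaira dimension \texorpdfstring{$1$}{1}}

The product of an elliptic curve and a curve of genus $2$ is minimal with
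$\kappa=1$, and it has $\Fu=2$ by Corollary~\ref{cor:product}. For the value $3$,
let $\zeta\in\mu_3$ act on $\bP^1\times\bP^2$ by
\[
\bigl([u:v],[x:y:z]\bigr)\longmapsto\bigl([u:\zeta v],[x:\zeta y:\zeta^2z]\bigr).
\]

\begin{prop}\label{prop:33}
Let $Y$ be the zero locus of a general invariant form of bidegree $(3,3)$. Then
$X=Y/\mu_3$ is a minimal surface with $\kappa(X)=1$ and $\Fu(X)=3$.
\end{prop}

\begin{proof}
The products of $u^3$ or $v^3$ with $x^3$, $y^3$ or $z^3$ are invariant and have no
common zero. So $Y$ is smooth and connected, and it misses the six fixed points.
Thus $\mu_3$ acts freely on $Y$. By adjunction $K_Y$ is the pull-back of $\cO(1)$
under the surjection $Y\to\bP^1$. Hence $K_X$ is nef and $\kappa(X)=1$.

The other projection $Y\to\bP^2$ is finite of degree $3$, provided that $Y$ contains
no line $\bP^1\times\{P\}$. This is an open condition, and it holds for the
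invariant form
\[
u^3(x^3-y^3)+u^2v\,x^2z+v^3(y^3-z^3),
\]
whose three coefficients have no common zero in $\bP^2$. So it holds for $Y$. The
lines $x=0$ and $y=0$ therefore pull back to distinct invariant ample divisors with
intersection number $3$. Corollary~\ref{cor:quotient} gives $\Fu(X)=3$.
\end{proof}

\section{Surfaces of general type}\label{sec:k2}

The following examples from \cite[\S7]{CKMSb} complete the proof of
Theorem~\ref{thm:A}.

\begin{prop}
Each of $0$, $2$ and $3$ is the convex Fujita number of a surface with ample
canonical divisor.
\end{prop}

\begin{proof}
For $0$ take a very general quintic (Lemma~\ref{lem:NL}). For $2$ take a product of
two curves of genus $2$ (Corollary~\ref{cor:product}). For $3$ take the Godeaux
surface, the quotient of the Fermat quintic $x_1^5+\dots+x_4^5=0$ by the free action
$x_k\mapsto\zeta^kx_k$ of $\mu_5$. Corollary~\ref{cor:quotient} applies to the
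hyperplane sections $x_1=0$ and $x_2=0$.
\end{proof}

\section{The three remaining cases}\label{sec:rest}

All three examples are quotients of products of curves that satisfy the hypothesis
of Corollary~\ref{cor:upper}(2).

\subsection{Kodaira dimension \texorpdfstring{$1$}{1}}

As in \cite[Proposition~2.2]{CKMSa}, we exclude the exceptional curves of Reider's
theorem by divisibility. Let $B$ be a smooth curve of genus $2$, and let $G$ be
$\bZ/3$ or $S_3$. Since $\pi_1(B)$ maps onto a free group of rank $2$, there is a
connected \'etale $G$-cover $C\to B$. Choose an elliptic curve $E$ that is not an
isogeny factor of $\Jac C$. Let $\bZ/3$ act on $E$ through the translation by a point
of order $3$, and let $S_3$ act as the group generated by this translation and $-1$.

\begin{prop}\label{prop:k1rest}
The surface $X=(E\times C)/G$ is minimal with $\kappa(X)=1$. We have $\Fu(X)=0$ for
$G=\bZ/3$, and $\Fu(X)=1$ for $G=S_3$.
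\end{prop}

\begin{proof}
The diagonal action is free, which gives the first assertion. It also gives
$K\equiv f^*K_B$ for the projection $f\colon X\to B$, so $\Num(X)$ is even. By
Lemma~\ref{lem:nine}, all intersection numbers on $X$ are divisible by $3$. Hence
Corollary~\ref{cor:upper}(2) applies.

The group $\bZ/3$ fixes the holomorphic $1$-form of $E$. So in the first case $K$ is
linearly equivalent to $f^*K_B$, which is free. The group $S_3$ acts on this form by
the sign character. So in the second case $h^0(K)$ is the multiplicity of the sign
character in $H^0(K_C)$. This is $g(C/A_3)-g(B)=3-2=1$. Since $K\not\equiv0$, it is
not free.
\end{proof}

\subsection{General type}

Here we use rational curves to force ample classes to be large. The surface is a
degenerate form of the conditional example in \cite[Proposition~7.5]{CKMSb}.

A genus two curve $y^2=(x^2-1)(x^2-\alpha)(x^2-\beta)$ has the involution
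$x\mapsto-x$, with two fixed points and an elliptic quotient. Its Jacobian is
isogenous to the product of the double covers of $\bP^1$ branched at
$\{\infty,1,\alpha,\beta\}$ and at $\{0,1,\alpha,\beta\}$. Both $j$-invariants vary
with $(\alpha,\beta)$, and isogeny classes are countable. So we can choose two such
curves $C_1$, $C_2$ with $\Hom(\Jac C_1,\Jac C_2)=0$.

Let $Z$ be the blow-up of $C_1\times C_2$ at the four fixed points $(p_i,q_j)$ of the
diagonal involution, and let $E_{ij}$ be the exceptional curves. The involution lifts
to $Z$ with fixed locus $\bigcup E_{ij}$. Its quotient $\pi\colon Z\to X$ is
therefore a smooth surface.

\begin{prop}\label{prop:k2rest}
The surface $X$ is minimal of general type, and $\Fu(X)=1$.
\end{prop}

\begin{proof}
By the ramification formula, $\pi^*K_X$ is the pull-back of $K_{C_1\times C_2}$. So
$K_X$ is nef with $K_X^2=4$. Each $H^0(K_{C_i})$ is the sum of an invariant and an
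anti-invariant line, whence $h^0(K_X)=2$. By Lemma~\ref{lem:base}(1), $K_X$ is not
free. It remains to check the hypothesis of Corollary~\ref{cor:upper}(2).

For a divisor $L$ on $X$, the choice of the $C_i$ allows us to write
\[
\pi^*L\equiv a\,[C_1\times\mathrm{pt}]+b\,[\mathrm{pt}\times C_2]
-\sum m_{ij}E_{ij}
\]
with integer coefficients. The degrees of $\pi^*L$ on $E_{ij}$ and on the strict
transforms of $p_i\times C_2$ and $C_1\times q_j$ are
\begin{equation}\label{eq:degrees}
m_{ij},\qquad a-m_{i1}-m_{i2},\qquad b-m_{1j}-m_{2j}.
\end{equation}
The last two are even, because $\pi$ has degree $2$ on these strict transforms.

Let $L$ be ample, so that the numbers \eqref{eq:degrees} are at least $1$, $2$ and
$2$. Let $N$ be nef with coefficients $a',b',m'_{ij}$, so that the corresponding
numbers are non-negative. In particular $m'_{1j}\leq b'$ and $m_{2j}\leq b-3$, and
we obtain
\[
m_{11}m'_{11}+m_{12}m'_{12}\leq(a-2)b',\qquad
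m_{21}m'_{21}+m_{22}m'_{22}\leq(b-3)a'.
\]
Therefore
\[
2\,L\cdot N=ab'+ba'-\sum m_{ij}m'_{ij}\geq3a'+2b'.
\]
For $N=L$ we have $a,b\geq4$, so $L^2\geq10$. Now let $N$ be a curve with $N^2=0$,
which is nef. Either $a'\geq1$, or $a'=0$, in which case all $m'_{ij}$ vanish and
$b'$ is even and positive. In both cases $L\cdot N\geq2$.
\end{proof}

\end{document}
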